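\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Wo}{\mathring{W}_2^1}

\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large Discrete spectrum of two waveguides coupled by a
window: a variational proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Borisov's theorems on the Dirichlet
Laplacian in two adjacent strips of arbitrary widths joined by a
window. These theorems characterize the critical lengths of the
window and give the asymptotics of the eigenvalues and
eigenfunctions that emerge at these lengths. They also describe
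the eigenvalues for a long window. We replace the tails of one
transverse mode by a Robin condition. The threshold of the
essential spectrum then becomes a simple isolated eigenvalue at
each critical length, and regular perturbation theory applies.
Long windows are treated by comparison with a square well.
Neither a continuation of the resolvent nor the asymptotics at
the edges of the window is needed.
\end{abstract}

\section*{Introduction}

A local perturbation of an elliptic operator in an unbounded
domain can create eigenvalues below the essential spectrum. A
standard model for this effect is a pair of adjacent quantum
waveguides which communicate through a window. The operator is
the Dirichlet Laplacian in a strip divided lengthwise by a wall,
from which a segment has been removed. Exner, \v Seba, Tater and
Van\v ek \cite{ESTV} showed that every window produces a bound
state. They also estimated the eigenvalues by bracketing, which
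shows that further eigenvalues appear at a sequence of critical
lengths. The ground state for a small window was studied in
\cite{EV}, \cite{P}, \cite{G}, and later by a
Dirichlet-to-Neumann method in \cite{HW}. The emergence of the
higher eigenvalues was described for strips of equal widths by
Borisov, Exner and Gadyl'shin \cite{BEG}. For arbitrary widths,
Borisov \cite{B} proved a criterion for a length to be critical
and found the asymptotics of the eigenvalues, both near the
critical lengths and for long windows. Borisov and Cardone
\cite{BC} developed the same technique for a related model, where
they obtained convergent expansions. Bounded solutions at the
threshold in general junctions of waveguides were studied by
means of truncated problems in \cite{Pa1}, \cite{BN}.

The proof in \cite{B} continues the resolvent meromorphically
through the threshold, computes its singular part, and reduces
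the eigenvalue problem to a scalar equation. The leading
coefficient and the convergence of the eigenfunctions are
obtained from the singularities at the edges of the window. A
second continuation, for a limiting operator, is used for long
windows.

Here we prove both theorems of \cite{B} in full without these
constructions. In the first part of the paper we remove the tails
of the single transverse mode responsible for the threshold. This
raises the essential spectrum. Bracketing shows that all the
eigenvalues of the new operator up to the old threshold, and
slightly beyond it, are simple. The number of bound states, the
criterion and the asymptotics then all come from one scalar
equation. In the second part the asymptotics for long windows is
read off from an explicit two-sided estimate.

Several of the ingredients are known. The bracketing is that of
\cite{ESTV}. Replacing the outlets by a boundary condition that
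depends on the spectral parameter, and solving a fixed point
equation for the auxiliary eigenvalues, is an established method;
see \cite{BS}, \cite{DNG}. We apply it to one mode only, so that
the quadratic form is linear in the parameter. Stretching one
variable to fix the domain is familiar from broken waveguides;
see \cite{Pa2} for a recent application to threshold resonances.
The idea of integrating a solution along the strip, used in
Lemma~\ref{lm3.1}, is taken from \cite{B}.

\section{Setting of the problem and main results}

Let $0<d\leqslant\pi$, $I:=(-d,\pi)$, $S:=\mathbb{R}\times I$,
$\Pi^+:=\mathbb{R}\times(0,\pi)$ and
$\Pi^-:=\mathbb{R}\times(-d,0)$. For $l\geqslant0$ we put
\begin{equation*}
\Pi:=S\setminus\{x: |x_1|\geqslant l,\ x_2=0\},\qquad
\Gamma_l:=\partial\Pi,\qquad \Pi_R:=\Pi\cap\{x: |x_1|<R\}.
\end{equation*}
Thus the window has length $2l$, and $\Pi_l$ is the rectangle
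$(-l,l)\times I$. The space $\Wo(\Pi)$ consists of the functions
in $W_2^1(S)$ with zero trace on $\Gamma_l$. All functions are
real, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(S)$, and
$\partial_j:=\partial/\partial x_j$. By a solution of the problem
\begin{equation}\label{1.1}
-\Delta\psi=\lambda\psi\quad\text{in }\Pi,\qquad
\psi=0\quad\text{on }\Gamma_l,
\end{equation}
we mean a function which lies in $W_2^1(\Pi_R)$ for every $R$,
has zero trace on $\Gamma_l$, and satisfies the equation in the
sense of distributions.

Let $H_l$ be the operator of the form $\|\nabla u\|^2$ on
$\Wo(\Pi)$. Its essential spectrum is $[1,+\infty)$, as
Dirichlet--Neumann bracketing at $x_1=\pm l$ shows. We write
$\lambda_1(l)\leqslant\lambda_2(l)\leqslant\ldots$ for its
eigenvalues below $1$, and set
\begin{equation*}
\varkappa:=\frac{\pi}{\pi+d},\quad
\omega:=\sqrt{1-\varkappa^2},\quad
\Lambda_m(l):=\varkappa^2+\frac{\pi^2m^2}{4l^2},\quad
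\nu:=\begin{cases}1,&d<\pi,\\ 2,&d=\pi.\end{cases}
\end{equation*}
The critical values are defined by the following statement. It
goes back to \cite{ESTV} and will be proved again below.

\begin{lemma}\label{lm1.1}
There are numbers $0=l_1<l_2<\ldots$, tending to infinity, such
that $H_l$ has exactly $n$ eigenvalues below $1$ when
$l_n<l\leqslant l_{n+1}$.
\end{lemma}

The next two theorems contain Theorems~1.1 and~1.2 of \cite{B}.

\begin{theorem}\label{th1.1}
For every $d\in(0,\pi]$ the following holds.
\begin{enumerate}
\item\label{it1}
For $l>l_m$ the eigenvalue $\lambda_m(l)$ is simple, depends
continuously on $l$, and satisfies
\begin{equation}\label{1.2}
\Lambda_{m-1}(l)<\lambda_m(l)<\Lambda_m(l).
\end{equation}
Its eigenfunction has parity $(-1)^{m-1}$ in $x_1$.

\item\label{it2}
A number $l$ is one of the $l_n$ if and only if problem
(\ref{1.1}) with $\lambda=1$ has a bounded solution, even in
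$x_2$ if $d=\pi$, which is equal to
\begin{equation}\label{1.3}
\sqrt{\frac{2}{\pi}}\sin x_2+\Od\big(\ee^{-\sqrt3x_1}\big)
\quad\text{as } x_1\to+\infty,\quad x_2\in(0,\pi).
\end{equation}
For $l=l_n$ this solution, denoted by $\phi_n$, is unique and has
parity $(-1)^{n-1}$ in $x_1$.

\item\label{it3}
Let $n\geqslant2$ and $l\to l_n+0$. Then
\begin{equation}\label{1.4}
\lambda_n(l)=1-\mu_n^2(l-l_n)^2+\Od\big((l-l_n)^3\big),\qquad
\mu_n:=\frac{1}{\nu l_n}\int\limits_\Pi|\partial_1\phi_n|^2\,dx>0.
\end{equation}
The corresponding eigenfunction can be normalized so that
\begin{equation}\label{1.5}
\psi_n(x)=\sqrt{\frac{2}{\pi}}\,\ee^{-\sqrt{1-\lambda_n(l)}\,x_1}
\sin x_2+\Od\big(\ee^{-\sqrt{4-\lambda_n(l)}\,x_1}\big)
\end{equation}
as $x_1\to+\infty$, $x_2\in(0,\pi)$. With this normalization, for
every $R>0$,
\begin{equation}\label{1.6}
\|\psi_n-\phi_n\|_{W_2^1(\Pi_R)}=\Od\big((l-l_n)^{1/2}\big).
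\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th1.2}
For every $d\in(0,\pi]$ the following holds.
\begin{enumerate}
\item
We have $\lambda_m(l)=\Lambda_m(l)+\Od(l^{-3})$ as $l\to+\infty$.
More precisely,
\begin{equation}\label{1.7}
0<\Lambda_m(l)-\lambda_m(l)<\frac{\pi^3m^2}{4\omega l^3},\qquad
m\geqslant1,\quad l>l_m.
\end{equation}
\item
For every $\xi\in[\varkappa^2,1)$ one can choose indices
$m(l,\xi)$ such that $m(l,\xi)\to\infty$ and
$\lambda_{m(l,\xi)}(l)\to\xi$ as $l\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The explicit bound (\ref{1.7}) is a by-product of the proof. In
\cite{B} the remainder is estimated for each fixed $m$.
\end{remark}

Besides the minimax principle, separation of variables and the
interior analyticity of solutions of the Helmholtz equation, we
use two textbook facts.

\begin{enumerate}
\item[(A)] A solution of (\ref{1.1}) is bounded on each $\Pi_R$.
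This is the local maximum principle up to the boundary
\cite[Theorem 8.25]{GT}, which requires no smoothness of the
boundary.

\item[(B)] Let $h_s$ be closed symmetric semibounded forms with a
common domain $V$, depending analytically on $s\in\mathbb{R}^2$
as bounded forms on $V$. Then a simple isolated eigenvalue $E$ is
locally analytic in $s$. Its eigenfunction $u$ can be chosen
analytic in the norm of $V$, and
$\partial_sE=(\partial_sh_s)[u]/\|u\|^2$.
\end{enumerate}
Fact (B) is regular perturbation theory \cite[Ch.~VII, \S4]{K}.
For any number of parameters it follows from the implicit
function theorem, applied to the equations
$h_s[u,\cdot]=E(u,\cdot)$, $\|u\|^2=1$ on $V\times\mathbb{R}$.

In Section~2 we introduce the auxiliary operator and prove
Lemma~\ref{lm1.1} and Item~\ref{it1} of Theorem~\ref{th1.1}.
Items~\ref{it2} and~\ref{it3} are proved in Sections~3 and~4, and
Theorem~\ref{th1.2} in Section~5.

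\section{An auxiliary operator. Estimates and continuity of the
eigenvalues}

In this section we reduce the eigenvalue problem for $H_l$,
$l>0$, to a scalar equation. If $d=\pi$, the functions odd in
$x_2$ vanish on the whole line $x_2=0$, so $H_l\geqslant1$ on
them. \emph{For $d=\pi$ we therefore consider from now on only
functions even in $x_2$.}

We start with the cross-section, writing $(\cdot,\cdot)_I$ and
$\|\cdot\|_I$ for $L_2(I)$. The lowest Dirichlet eigenvalue of
$I$ is $\varkappa^2$; let $f$ be its normalized eigenfunction.
The next eigenvalue, which we call $\beta$, is $4\varkappa^2$ for
$d<\pi$ and $9/4$ for $d=\pi$. In both cases $\beta>1$. Under an
additional Dirichlet condition at $x_2=0$ the lowest eigenvalue
becomes $1$, and the next one is at least $\beta$. The lowest
eigenfunction is then
\begin{equation*}
\eta(x_2):=\sqrt{2/\pi}\,\sin x_2,\qquad 0\leqslant x_2<\pi,
\end{equation*}
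continued to $x_2<0$ by zero if $d<\pi$ and evenly if $d=\pi$. We
have $\|\eta\|_I^2=\nu$, and $\eta''+\eta$ is a nonzero multiple
of $\delta(x_2)$. For $w\in\Wo(I)$ it follows that
\begin{align}
&\|w'\|_I^2\geqslant\|w\|_I^2-\omega^2(w,f)_I^2,\label{2.1}
\\
&\|w'\|_I^2\geqslant\|w\|_I^2,\quad (w',\eta')_I=(w,\eta)_I
&&\text{if } w(0)=0,\label{2.2}
\\
&\|w'\|_I^2\geqslant\beta\|w\|_I^2
&&\text{if } w(0)=0,\ (w,\eta)_I=0.\label{2.3}
\end{align}

Since $\eta(0)=0$, every $u\in\Wo(\Pi)$ splits as
\begin{equation}\label{2.4}
u=a(x_1)\eta(x_2)+v(x),\qquad v\in\Wo(\Pi),\quad
(v(x_1,\cdot),\eta)_I\equiv0,
\end{equation}
with $a\in W_2^1(\mathbb{R})$. We now cut off the tails of $a$.
Let $V_l$ be the space of the functions (\ref{2.4}) in which
$a\in W_2^1(-l,l)$ and $a=0$ for $|x_1|>l$. Their derivatives are
taken separately for $|x_1|<l$ and for $|x_1|>l$, and $a(\pm l)$
are the limits from inside. As $\nu a=(u(x_1,\cdot),\eta)_I$, the
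norm $\|\nabla u\|$ on $V_l$ is equivalent to
$\|a\|_{W_2^1(-l,l)}+\|v\|_{W_2^1(S)}$. Hence for each real $k$
the form
\begin{equation*}
h_{l,k}[u]:=\|\nabla u\|^2+\nu k\big(a(l)^2+a(-l)^2\big),\qquad
u\in V_l,
\end{equation*}
is closed and semibounded. It defines a self-adjoint operator
$H_{l,k}$ in the closure of $V_l$ in $L_2(S)$. The tails are
restored by the map
\begin{equation*}
J_ku:=\begin{cases}
u,&|x_1|<l,\\
u+a(\pm l)\,\ee^{-k(|x_1|-l)}\eta(x_2),&\pm x_1>l.
\end{cases}
\end{equation*}

\begin{lemma}\label{lm2.1}
Let $k\geqslant0$ and $\lambda=1-k^2$. Then $J_k$ maps
$\ker(H_{l,k}-\lambda)$ bijectively onto the space of bounded
solutions of (\ref{1.1}). For $k>0$ this space is
$\ker(H_l-\lambda)$. Each $u\in\ker(H_{l,k}-\lambda)$ decays
exponentially together with its gradient, and
$u=\Od(\ee^{-\sqrt{4-\lambda}\,|x_1|})$ in $\Pi^+$.
\end{lemma}

\begin{proof}
Let $u\in V_l$, and let $\zeta=b\eta+z\in\Wo(\Pi)$ be a function
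with bounded support, split as in (\ref{2.4}). Replacing $b$ by
zero for $|x_1|>l$ gives a function $\zeta_0\in V_l$, and such
functions are dense in $V_l$. By (\ref{2.2}), in the region
$|x_1|>l$ the splitting (\ref{2.4}) is orthogonal for the
Dirichlet integral as well as in $L_2$. So the right tail
$t(x_1)=a(l)\ee^{-k(x_1-l)}$ contributes
\begin{equation*}
\nu\int\limits_l^{\infty}(t'b'+k^2tb)\,dx_1=\nu k\,a(l)b(l)
\end{equation*}
to $(\nabla J_ku,\nabla\zeta)-\lambda(J_ku,\zeta)$, and similarly
for the left tail. Therefore
\begin{equation}\label{2.5}
(\nabla J_ku,\nabla\zeta)-\lambda(J_ku,\zeta)
=h_{l,k}[u,\zeta_0]-\lambda(u,\zeta_0).
\end{equation}
Thus $J_ku$ solves (\ref{1.1}) if and only if
$u\in\ker(H_{l,k}-\lambda)$.

Now let $\psi$ be any solution which is the sum of a bounded and
a square integrable function. This covers bounded solutions,
eigenfunctions of $H_l$, and solutions of the form $J_ku$. We
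separate the variables for $\pm x_1>l$. No growing mode can
occur, so $\psi$ is the sum of $c_\pm\ee^{-k|x_1|}\eta$ and of a
series of modes orthogonal to $\eta$. The series decays
exponentially with its gradient, and in $\Pi^+$ it starts with
$\ee^{-\sqrt{4-\lambda}\,|x_1|}\sin2x_2$. Hence $\psi=J_ku$ for a
unique $u\in V_l$, and $u$ has the stated decay. Finally, $\psi$
is bounded by (A), and it lies in $\Wo(\Pi)$ if $k>0$.
\end{proof}

If $a(\pm l)=0$, there are no tails, and (\ref{2.5}) holds for
every $\lambda$. We also note that an eigenfunction of $H_{l,k}$
solves the Helmholtz equation in the rectangle $\Pi_l$ and is
smooth there. Since $\eta$ has a corner at $x_2=0$,
\begin{equation}\label{2.6}
\eta_l:=\mathbf{1}_{(-l,l)}(x_1)\,\eta(x_2)\in V_l
\quad\text{is not an eigenfunction of } H_{l,k}.
\end{equation}

The operator $H_{l,k}$ preserves parity in $x_1$. We denote its
minimax values on the even functions by
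$E_1\leqslant E_3\leqslant\ldots$, and those on the odd functions
by $E_2\leqslant E_4\leqslant\ldots$; here $E_m=E_m(l,k)$.

\begin{lemma}\label{lm2.2}
For $k\geqslant0$ we have
\begin{equation}\label{2.7}
\min\{\Lambda_{m-1}(l),\beta\}\leqslant
E_m(l,k)\leqslant\Lambda_m(l).
\end{equation}
The spectrum of $H_{l,k}$ below $\beta$ consists of those $E_m$
which are less than $\beta$. They are simple eigenvalues and
satisfy $\Lambda_{m-1}\leqslant E_m<\Lambda_m$.
\end{lemma}

\begin{proof}
By (\ref{2.3}),
\begin{equation*}
h_{l,k}[u]\geqslant\int\limits_{\Pi_l}|\nabla u|^2\,dx
+\beta\int\limits_{\Pi\setminus\Pi_l}u^2\,dx.
\end{equation*}
The first term is the form of the Laplacian in the rectangle with
the Neumann condition on the vertical sides. This operator has
the eigenfunctions $f(x_2)\cos\frac{\pi(m-1)(x_1+l)}{2l}$ of
parity $(-1)^{m-1}$, with eigenvalues $\Lambda_{m-1}$. Its other
eigenvalues are at least $\beta$. The minimax principle in each
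parity class gives the lower bound in (\ref{2.7}), and shows that
the spectrum below $\beta$ is discrete. The upper bound follows
from the trial functions
\begin{equation*}
u_j:=\mathbf{1}_{(-l,l)}(x_1)\,f(x_2)\sin\frac{\pi
j(x_1+l)}{2l},\qquad j=m,m-2,\ldots,\quad j\geqslant1.
\end{equation*}

Suppose that $E_m=\Lambda_m<\beta$. Some nonzero combination $u$
of these $u_j$ is orthogonal to the eigenfunctions of
$E_{m-2},E_{m-4},\ldots$ Its Rayleigh quotient is at most $E_m$,
so it is an eigenfunction. It has $a(\pm l)=0$, and by
(\ref{2.5}) it solves the Helmholtz equation in the connected
domain $\Pi$. Since it vanishes for $|x_1|>l$, this contradicts
analyticity. Thus the eigenvalues $E_m<\beta$ lie in the disjoint
intervals $[\Lambda_{m-1},\Lambda_m)$, and they are simple.
\end{proof}

\begin{lemma}\label{lm2.3}
The function $E_m$ is continuous for $l>0$, $k\geqslant0$, and
nondecreasing in $k$. Near each point where $E_m<\beta$,
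including the points with $k=0$, it is the restriction of an
analytic function of $(l,k)$. If $u=a\eta+v$ is the eigenfunction
at such a point, then
\begin{equation}\label{2.8}
\frac{\partial E_m}{\partial k}=\frac{2\nu a(l)^2}{\|u\|^2},
\qquad
\frac{\partial E_m}{\partial l}
=-\frac{2\|\partial_1u\|^2+2\nu k\,a(l)^2}{l\,\|u\|^2}<0.
\end{equation}
\end{lemma}

\begin{proof}
The dilation $(D_\tau u)(x):=u(\tau x_1,x_2)$ maps $V_{\tau l}$
onto $V_l$. It transforms the Rayleigh quotient of $h_{\tau l,k}$
into that of the form
\begin{equation}\label{2.9}
\tau^{-2}\|\partial_1u\|^2+\|\partial_2u\|^2
+\tau^{-1}\nu k\big(a(l)^2+a(-l)^2\big)
\end{equation}
on the fixed space $V_l$. The ratio of two such forms with close
parameters is uniformly close to $1$, and the form is
nondecreasing in $k$. So continuity and monotonicity follow from
the minimax principle. By Lemma~\ref{lm2.2} we may apply (B) to
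(\ref{2.9}). Since $a(-l)^2=a(l)^2$ by parity, this gives the
analyticity and both formulas. If $\partial_1u$ were zero, then
$v=0$ and $a$ would be constant on $(-l,l)$, which (\ref{2.6})
excludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm1.1}]
The function $l\mapsto E_m(l,0)$ is continuous, and it has a
negative derivative wherever it is below $\beta$. For
$m\geqslant2$, by (\ref{2.7}), it is greater than $1$ for small
$l$ and less than $1$ for large $l$. So it takes the value $1$ at
exactly one point, which we call $l_m$. For $m=1$ the function
$\eta_l$ has Rayleigh quotient $1$, and (\ref{2.6}) gives
$E_1(l,0)<1$ for all $l>0$. We put $l_1:=0$. In all cases
\begin{equation*}
E_m(l,0)<1\quad\Longleftrightarrow\quad l>l_m.
\end{equation*}
At $(l,k)=(l_{m+1},0)$ Lemma~\ref{lm2.2} gives
$E_m<\Lambda_m\leqslant E_{m+1}=1$. Hence $l_m<l_{m+1}$ and
$l_{m+1}\geqslant\pi m/(2\omega)\to\infty$.

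By Lemma~\ref{lm2.1}, the eigenvalues of $H_l$ below $1$, counted
with multiplicity, are the numbers $1-k^2$ for which $k>0$ solves
one of the equations
\begin{equation}\label{2.10}
E_m(l,k)+k^2=1,\qquad m=1,2,\ldots
\end{equation}
The left-hand side is continuous and strictly increasing in
$k\geqslant0$, and tends to infinity. So the $m$-th equation has
a positive root if and only if $l>l_m$, and this root $k_m(l)$ is
unique.
\end{proof}

The numbers $1-k_m^2=E_m(l,k_m)$ lie in the disjoint intervals
$[\Lambda_{m-1},\Lambda_m)$. Therefore $\lambda_m=1-k_m^2$, this
eigenvalue is simple, and its eigenfunction has parity
$(-1)^{m-1}$. Since $\partial_kE_m+2k>0$ for $k>0$, the implicit
function theorem shows that $\lambda_m$ is analytic for $l>l_m$.
To finish the proof of Item~\ref{it1} it remains to make the
lower bound strict. The next lemma does this, and it will also
give Theorem~\ref{th1.2}.

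\begin{lemma}\label{lm2.4}
For $l>l_m$ we have $\lambda_m(l)>\Lambda_{m-1}(l)$ and
$\lambda_m(l)>\Lambda_m\big(l+\frac{\pi}{2\omega}\big)$.
\end{lemma}

\begin{proof}
Let $u\neq0$ lie in the span of the first $m$ eigenfunctions of
$H_l$, and put $g(x_1):=(u(x_1,\cdot),f)_I$. Using (\ref{2.1})
for $|x_1|<l$ and (\ref{2.2}) for $|x_1|>l$, we get
\begin{equation*}
\int\limits_{\mathbb{R}}(g')^2\,dx_1
-\omega^2\int\limits_{-l}^{l}g^2\,dx_1
\leqslant\|\nabla u\|^2-\|u\|^2
\leqslant(\lambda_m-1)\|u\|^2
\leqslant(\lambda_m-1)\int\limits_{\mathbb{R}}g^2\,dx_1.
\end{equation*}
The third expression is negative, so $g\neq0$, and the functions
$g$ fill an $m$-dimensional space. On the left stands the form of
the square well of depth $\omega^2$ and width $2l$. By the
minimax principle, the $m$-th negative eigenvalue of the well
exists and is at most $\lambda_m-1$. Matching sines and
exponentials at $\pm l$ shows that this eigenvalue is
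$p^2-\omega^2$, where
\begin{equation*}
pl+\arcsin\frac{p}{\omega}=\frac{\pi m}{2},\qquad 0<p<\omega.
\end{equation*}
Thus $\lambda_m\geqslant\varkappa^2+p^2$. The inequalities
$\arcsin(p/\omega)<\pi/2$ and $\arcsin(p/\omega)<\pi p/(2\omega)$
give $p>\pi(m-1)/(2l)$ and $p>\pi m/(2l+\pi/\omega)$,
respectively.
\end{proof}

\section{Bounded solutions at the threshold of the essential
spectrum}

In this section we prove Item~\ref{it2} of Theorem~\ref{th1.1}.
For $l=l_1=0$ separation of variables shows that the bounded
solutions of (\ref{1.1}) with $\lambda=1$ are the multiples of
$\eta$, so $\phi_1=\eta$.

Let $l>0$. By Lemma~\ref{lm2.1}, a nonzero bounded solution
exists if and only if $1$ is an eigenvalue of $H_{l,0}$. This
means that $E_n(l,0)=1$ for some $n$, that is, $l=l_n$. By
Lemma~\ref{lm2.2} the solution $\phi=J_0u$ is then unique up to a
factor and has parity $(-1)^{n-1}$. In $\Pi^+$ it equals
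$a(l)\eta+\Od(\ee^{-\sqrt3x_1})$ as $x_1\to+\infty$. So
(\ref{1.3}) is the normalization $a(l)=1$, and the following
lemma completes the proof.

\begin{lemma}\label{lm3.1}
If $u=a\eta+v$ is an eigenfunction of $H_{l,0}$ with eigenvalue
$1$, then $a(l)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $a(l)=0$. By parity $a(-l)=0$, so $\phi=J_0u=u$
decays exponentially with its gradient. The integrals
\begin{equation*}
U(x):=\int\limits_{-\infty}^{x_1}\phi(t,x_2)\,dt,\qquad
W(x_2):=\int\limits_{-\infty}^{+\infty}\phi(t,x_2)\,dt
\end{equation*}
therefore converge absolutely in $\Wo(I)$. In particular, $U$ is
bounded and belongs to $W_2^1$ on bounded parts of $S$. Both
functions are superpositions of horizontal translates of $\phi$,
so $\Delta+1$ annihilates them in $\Pi^+$ and in $\Pi^-$. From
$W''+W=0$ on $(0,\pi)$ and $W(\pi)=0$ we get $W(0)=0$. Hence
$U(x_1,0)$ vanishes for $x_1\geqslant l$ as well as for
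$x_1\leqslant-l$, and $U=0$ on $\Gamma_l$.

Consider the distribution $(\Delta+1)U$ in the rectangle $\Pi_l$.
It is supported on $x_2=0$. It does not depend on $x_1$, because
$\partial_1U=\phi$. It belongs to $W_2^{-1}(\Pi_l)$, which
excludes derivatives of $\delta(x_2)$. So it is a constant
multiple of $\delta(x_2)$, and we can choose $C$ such that
$(\Delta+1)(U-C\eta)=0$ in $\Pi_l$. The same equation holds in
$\Pi^\pm$, so $U-C\eta$ is a bounded solution of (\ref{1.1}) with
$\lambda=1$.

By the uniqueness established above, $U-C\eta=c\phi$ for some
constant $c$. Differentiation in $x_1$ gives
$\phi=c\,\partial_1\phi$. Then
$\|\phi\|^2=c(\partial_1\phi,\phi)=0$, a contradiction.
\end{proof}

\section{Asymptotics of the emerging eigenvalues}

We now prove Item~\ref{it3} of Theorem~\ref{th1.1} by solving
(\ref{2.10}) near the point $(l_n,0)$, $n\geqslant2$. Put
$\e:=l-l_n$ and $\tau:=l/l_n$. Write $\phi_n=J_0u$, so that
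$a(l_n)=1$ and $\partial_1u=\partial_1\phi_n$. At this point
(\ref{2.8}) reads
\begin{equation*}
\frac{\partial E_n}{\partial k}=\frac{2\nu}{\|u\|^2}>0,\qquad
\frac{\partial E_n}{\partial l}
=-\frac{2\|\partial_1\phi_n\|^2}{l_n\|u\|^2}<0.
\end{equation*}
By the implicit function theorem, the equation $E_n(l,k)+k^2=1$
has an analytic solution
\begin{equation*}
k(l)=\mu_n\e+\Od(\e^2),\qquad
\mu_n=\frac{\|\partial_1\phi_n\|^2}{\nu l_n}>0.
\end{equation*}
For small $\e>0$ it is positive, so it coincides with $k_n(l)$.
Since $\lambda_n=1-k_n^2$, this proves (\ref{1.4}).

We turn to the eigenfunction. By (B), applied to the forms
(\ref{2.9}), the operator $H_{l,k(l)}$ has an eigenfunction
$u^\e=a^\e\eta+v^\e$ with eigenvalue $\lambda_n(l)$ such that
$D_\tau u^\e=u+\Od(\e)$ in $V_{l_n}$. In particular,
$a^\e(l)=1+\Od(\e)$. After multiplication by a factor
$1+\Od(\e)$ we may assume that $a^\e(l)=\ee^{-k(l)l}$. By
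Lemma~\ref{lm2.1}, $\psi_n:=J_{k(l)}u^\e$ is an eigenfunction of
$H_l$ and satisfies (\ref{1.5}). Since $k(l)=\Od(\e)$, the tails
of $D_\tau\psi_n$ and $\phi_n$, and their gradients, differ by
$\Od(\e)$ on bounded sets. Hence
\begin{equation}\label{4.1}
\|D_\tau\psi_n-\phi_n\|_{W_2^1(\Pi_R)}=\Od(\e)\quad\text{for
every } R.
\end{equation}

It remains to remove the dilation. Put $w:=\psi_n-\phi_n$. From
(\ref{4.1}) and the formula
$D_\tau\psi_n-\psi_n=\int_1^\tau x_1(\partial_1\psi_n)(sx_1,x_2)\,ds$
we obtain
\begin{equation}\label{4.2}
\|w\|_{L_2(\Pi_R)}=\Od(\e)\quad\text{for every } R.
\end{equation}
For the gradient we use the energy identity familiar from the
Galerkin method. Fix $R$ and a smooth compactly supported
function $\chi(x_1)\geqslant0$ equal to $1$ on $[-R,R]$. Then
\begin{equation}\label{4.3}
\int\limits_S\chi|\nabla w|^2\,dx
=\int\limits_S\chi\big(|\nabla\phi_n|^2-|\nabla\psi_n|^2\big)\,dx
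+2\int\limits_S\chi\,\nabla\psi_n\cdot\nabla w\,dx.
\end{equation}
The first term on the right is $\Od(\e)$ by (\ref{4.1}), because
a change of variable gives
\begin{equation*}
\int\limits_S\chi|\nabla\psi_n|^2\,dx
=\int\limits_S\chi(\tau x_1)\big(\tau^{-1}|\partial_1D_\tau\psi_n|^2
+\tau|\partial_2D_\tau\psi_n|^2\big)\,dx.
\end{equation*}
Since $l>l_n$, the function $\phi_n$ vanishes on $\Gamma_l$. So
$\chi w$ is an admissible test function in the equation for
$\psi_n$, and by (\ref{4.2})
\begin{equation*}
\int\limits_S\chi\,\nabla\psi_n\cdot\nabla w\,dx
=\int\limits_S\big(\lambda_n\chi\psi_n-\chi'\partial_1\psi_n\big)w\,dx
=\Od(\e).
\end{equation*}
Thus the left-hand side of (\ref{4.3}) is $\Od(\e)$. Together
with (\ref{4.2}) this gives (\ref{1.6}), and Theorem~\ref{th1.1}
is proved.

\section{Asymptotics of the eigenvalues as $l\to+\infty$}

Here we deduce Theorem~\ref{th1.2} from the estimates of
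Section~2. By (\ref{1.2}), Lemma~\ref{lm2.4} and the convexity of
$\Lambda_m$,
\begin{equation*}
0<\Lambda_m(l)-\lambda_m(l)
<\Lambda_m(l)-\Lambda_m\Big(l+\frac{\pi}{2\omega}\Big)
\leqslant\frac{\pi}{2\omega}\,|\Lambda_m'(l)|
=\frac{\pi^3m^2}{4\omega l^3}.
\end{equation*}
This is (\ref{1.7}).

Given $\xi\in[\varkappa^2,1)$, let $m=m(l,\xi)$ be the integer
part of $\frac{2l}{\pi}\sqrt{\xi-\varkappa^2}+\sqrt{l}$. As
$l\to+\infty$, we have $m\to\infty$, and both $\Lambda_{m-1}(l)$
and $\Lambda_m(l)$ tend to $\xi$. For large $l$ it follows that
$E_m(l,0)\leqslant\Lambda_m(l)<1$, so $l>l_m$ and the eigenvalue
$\lambda_m(l)$ exists. By (\ref{1.2}) it tends to $\xi$. This
proves Theorem~\ref{th1.2}.

\end{document}
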